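\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\eop}{\hfill\rule{5pt}{5pt}\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Classification of the Nichols algebras of finite growth\\[2mm]
on two generators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all rigid two-dimensional complex braided vector spaces whose
Nichols algebra has finite dimension or finite Gelfand--Kirillov dimension.
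We assume neither that the braiding is diagonal nor that there is a quadratic
relation. The Hilbert series is obtained in every case of finite growth. All
finite-dimensional examples are governed by an arithmetic root system of rank
two. This fails for finite growth, where we find two exceptional types with no
quadratic relation, at the third and at the fourth roots of unity.
\end{abstract}

\def\abstractname{R\'esum\'e}
\begin{abstract}
On d\'etermine les espaces tress\'es rigides de dimension deux dont
l'alg\`ebre de Nichols est de dimension finie ou \`a croissance polynomiale,
ainsi que les s\'eries de Hilbert correspondantes. Deux types exceptionnels
sans relation quadratique apparaissent, aux racines troisi\`emes et
quatri\`emes de l'unit\'e.
\end{abstract}

\section{Introduction}

Every solution of the constant Yang--Baxter equation defines a Nichols algebra.
Deciding when this algebra has finite dimension, or finite Gelfand--Kirillov
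(GK) dimension, is the first step of the lifting method for classifying Hopf
algebras \cite{AS}. With two generators and a diagonal braiding, the answer is
due to Heckenberger \cite{H06,H09} and, for the GK dimension, to Andruskiewitsch,
Angiono and Heckenberger \cite{AAH2}, who also treated Jordan blocks
\cite{AAH1}.

Hopf algebras that are not pointed lead to other two-dimensional braidings.
All of these are known from the work of Hietarinta \cite{Hie}. Andruskiewitsch
and Jury Giraldi \cite{AJG} began the study of their Nichols algebras and
computed those that have a quadratic relation. This assumption leaves out
many examples. Some were found over duals of Radford algebras
\cite{HX,BGJM}. Others come from modules over basic Hopf algebras \cite{AA} or
over $U_q(\mathfrak g)$ with $q$ generic \cite{Uf}, and one monomial family was
studied by Shi \cite{Shi}. To our knowledge the general two-dimensional
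problem has remained open. We solve it here.

The standard $R$-matrices of $GL(2)$ and $GL(1|1)$ are reduced to diagonal
braidings by a known splitting argument. The work lies in the non-standard
matrices, because at roots of unity the braid group representations need not be
semisimple, and a deformation can destroy relations. We use a Clifford algebra
to show that the non-standard $GL(1|1)$ matrices give the same
representations as the standard one, with a single family of exceptions. For
this family, and for the unipotent deformations of the flip, we find exactly
which relations are destroyed.

\medskip

We now fix the notation. The ground field is $\CC$. Let $V$ have basis $x,y$,
and write $xy$ for $x\otimes y$. If $P$ is the flip and
$R\in GL(V\otimes V)$ satisfies $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$, then
$c=PR$ is a braiding: its copies $c_1,\dots,c_{n-1}$ on $V^{\otimes n}$
represent the braid group. For $w\in S_n$ let $c_w$ be the product of the
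$c_i$ along a reduced word. The Nichols algebra is
\begin{equation}
\cB(V)=T(V)/J(V),\qquad J_n(V)=\ker\Omega_n,\qquad
\Omega_n=\sum_{w\in S_n}c_w .
\end{equation}
It is a graded braided Hopf algebra whose space of primitive elements is $V$;
see \cite{AS,HS} for the general theory. Its Hilbert series $H_V(t)$ determines
its dimension and its GK dimension. We write $V\sim V'$ if $H_V=H_{V'}$. This
holds whenever the braid group representations are isomorphic for all $n$.

The braiding is \emph{rigid} if the partial transpose of $R$ is invertible.
The rigid braidings are exactly those of Yetter--Drinfeld modules over Hopf
algebras with bijective antipode \cite{Ta}, and as in \cite{AJG} they are the
ones we consider.

We denote by $\GG_n$ the set of primitive $n$-th roots of unity. We let $o(q)$
be the order of $q$ if $q\neq1$ is a root of unity, and $o(q)=\infty$
otherwise. A braiding $x_i\otimes x_j\mapsto q_{ij}x_j\otimes x_i$ is
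\emph{diagonal}. Its diagram has vertices labelled $q_{ii}$, and edges labelled
$q_{ij}q_{ji}$ whenever this number is not $1$. We give $x_i$ the degree $e_i$,
define a bicharacter by $\chi(e_i,e_j)=q_{ij}$, and put
$q_\gamma=\chi(\gamma,\gamma)$.

\section{Braidings in dimension two}

Hietarinta \cite{Hie} proved that, up to a change of basis of $V$,
transposition and $R\mapsto PRP$, every invertible solution is one of the
following. The basis is $xx,xy,yx,yy$, and the columns are the images.
\begin{gather*}
R_{3,1}=\mat{k&0&0&0\\0&p&0&0\\0&0&q&0\\0&0&0&s},\quad
R_{2,1}=\mat{\alpha&0&0&0\\0&u&\alpha+\beta&0\\0&0&-\alpha\beta/u&0\\0&0&0&\alpha},\quad
R_{2,2}=\mat{\alpha&0&0&0\\0&u&\alpha+\beta&0\\0&0&-\alpha\beta/u&0\\0&0&0&\beta},\\[2mm]
R_{2,3}=k\mat{1&p&q&s\\0&1&0&q\\0&0&1&p\\0&0&0&1},\quad
R_{1,1}=k\mat{s+1&0&0&s\\0&r&s&0\\0&s&r&0\\s&0&0&s-1},\quad
R_{1,2}=\mat{\alpha&0&0&k\\0&\alpha&\alpha+\beta&0\\0&0&-\beta&0\\0&0&0&\beta},\\[2mm]
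R_{1,3}=k\mat{1&p&-p&pq\\0&1&0&q\\0&0&1&-q\\0&0&0&1},\quad
R_{1,4}=\mat{0&0&0&p\\0&0&k&0\\0&k&0&0\\q&0&0&0},\quad
R_{0,1}=k\mat{1&0&0&1\\0&-1&0&0\\0&0&-1&0\\0&0&0&1},\\[2mm]
R_{0,2}=k\mat{1&0&0&1\\0&1&1&0\\0&1&-1&0\\-1&0&0&1},\qquad R_{0,3}=kP .
\end{gather*}
In $R_{1,1}$ one has $r^2-s^2=1$; this parametrization is taken from
\cite{FHR}. The three equivalences preserve rigidity. They also preserve
$H_V$, since they replace $\Omega_n$ by a conjugate of itself or of its
transpose. The partial transposes of $R_{0,2}$ and $R_{0,3}$ have the singular
diagonal block $k\mat{1&1\\1&1}$, so these two matrices are not rigid.

The matrix $R_{3,1}$ gives the diagonal braidings. We recall what is known
about them, since it is used in all the other cases.

\setcounter{thm}{-1}
\begin{thm}\label{t0}{\rm\cite{Kh,H06,H09,AAH2}}
Let $W$ be of diagonal type.

{\rm(a)} If $\dim W=2$, then $\cB(W)$ has finite GK dimension if and only if
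its set $\Delta_+$ of positive roots is finite, that is, if and only if its
diagram occurs in Table~1 of \cite{H09}. Its $\ZZ^2$-graded Hilbert series is
then
\[
\prod_{\gamma\in\Delta_+}\ \sum_{0\le i<o(q_\gamma)}t^{\,i\gamma}.
\]

{\rm(b)} If $W$ is of Cartan type with an affine Cartan matrix, then $\cB(W)$
has infinite GK dimension.
\end{thm}

No connected diagram of that table has a vertex labelled $1$. The diagram with
two vertices labelled $k$ and with $q_{12}q_{21}=m$ occurs in it exactly when
\begin{equation}\label{sym}
m=1,\quad\text{or}\quad m=k^{-1},\quad\text{or}\quad k=-1,\quad\text{or}\quad
m\in\GG_{12}\ \text{and}\ k=-m^2 .
\end{equation}

Two more families reduce at once to these diagrams.

\begin{lem}\label{easy}
For $R_{1,3}$ and $R_{1,4}$ one has $V\sim W$, where $W$ is diagonal with
$q_{11}=q_{22}=k$, and $q_{12}q_{21}$ equals $k^2$ and $pq$ respectively.
\end{lem}

\pf For $R_{1,3}$ one has $c^2=k^2$, so the $c_i/k$ represent $S_n$. Filter
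$V^{\otimes n}$ by the number of letters $y$. The associated graded
representation is the permutation of the tensor factors, and Maschke's theorem
applies. For $R_{1,4}$, rescale $y$ so that $p=q$. Exchanging $x$ and $y$ in
the tensor factors of even index then turns each $c_i$ into the diagonal
braiding with $q_{11}=q_{22}=k$ and $q_{12}=q_{21}=p$. \eop

\section{The cases $R_{2,1}$ and $R_{2,2}$}

We denote these braided vector spaces by $M(\alpha,\beta)$ and
$S(\alpha,\beta)$ respectively; the value of $u$ will not affect $H_V$. They
are diagonal when $\alpha+\beta=0$. Suppose that $\alpha+\beta\ne0$, and let
$W=\CC x_1\oplus\CC x_2$ be diagonal with
\begin{equation}\label{W}
q_{22}=\alpha,\qquad q_{21}=u/\alpha,\qquad q_{12}=-\beta/u,\qquad
q_{11}=\begin{cases}-\alpha/\beta&\text{for }M(\alpha,\beta),\\
-1&\text{for }S(\alpha,\beta).\end{cases}
\end{equation}
We realize $W$ over the group $\Gamma=\ZZ^2$ with generators $g_1,g_2$, and put
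$A=\cB(\CC x_1)\#\CC\Gamma$. The next lemma is an instance of the splitting
technique used in \cite{Uf,AA,BGJM}.

\begin{lem}\label{split}
$V$ is a Yetter--Drinfeld module over $A$, and
$\cB(W)\simeq\cB(V)\#\cB(\CC x_1)$, with $x$ of degree $e_2$ and $y$ of degree
$e_1+e_2$.
\end{lem}

\pf By \cite[Proposition 8.6]{HS13}, $\cB(W)\simeq\cB(L)\#\cB(\CC x_1)$, where
$L$ is the Yetter--Drinfeld module over $A$ spanned by the elements
$(\mathrm{ad}\,x_1)^jx_2$. Put $m=q_{12}q_{21}=-\beta/\alpha$. Since $m\ne1$ and
$(1+q_{11})(1-q_{11}m)=0$, a basis of $L$ is $x=x_2$,
$y=(\mathrm{ad}\,x_1)x_2$. The coaction is
\[
\delta(x)=g_2\otimes x,\qquad
\delta(y)=g_1g_2\otimes y+(1-m)\,x_1g_2\otimes x .
\]
It gives $c(xx)=\alpha\,xx$, $c(xy)=q_{21}\alpha\,yx$,
$c(yx)=q_{12}\alpha\,xy+(1-m)\alpha\,yx$ and $c(yy)=q_{11}m\alpha\,yy$. This is
the braiding of $V$. \eop

\begin{thm}\label{t1}
Let $\alpha+\beta\neq0$. The Nichols algebra of $M(\alpha,\beta)$ has finite GK
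dimension if and only if $(\alpha,\beta)$ occurs in Table~\ref{TM}. That of
$S(\alpha,\beta)$ has finite GK dimension if and only if $(\alpha,\beta)$ or
$(\beta,\alpha)$ occurs in Table~\ref{TS}. With the degrees $d_i$ and heights
$h_i$ listed there,
\[
H_V(t)=\prod_i\ \sum_{0\le j<h_i}t^{\,jd_i}.
\]
Thus the dimension is $\prod h_i$, and the GK dimension is the number of
infinite heights.
\end{thm}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{lllll}
\hline
$(\alpha,\beta)$&condition&degrees&heights&dimension\\ \hline
$(q,-1)$&$q\ne1$&$1,1$&$o(q),o(q)$&$o(q)^2$\\
$(-1,q)$&$q\ne1$&$1,1$&$2,2$&$4$\\
$(q,-q^{-1})$&$q^2\ne1$&$1,2,1$&$o(q),o(q^2),o(q)$&$o(q)^2o(q^2)$\\
$(\zeta,q)$&$\zeta\in\GG_3$, $q\ne-1,-\zeta$&$1,2,1$&$3,o(-q),3$&$9\,o(-q)$\\
$(q,-q^{-2})$&$q^2\ne1$, $q^3\ne1$&$1,3,2,3,1$&$o(q),o(q^3),o(q),o(q^3),o(q)$&$o(q)^3o(q^3)^2$\\
$(\zeta^6,\zeta)$&$\zeta\in\GG_8$&$1,3,2,3,1$&$4,2,8,2,4$&$512$\\
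$(\zeta^9,\zeta)$&$\zeta\in\GG_{15}$&$1,4,3,2,3,4,1$&$5,2,3,30,3,2,5$&$27000$\\
$(\zeta^{18},\zeta)$&$\zeta\in\GG_{24}$&$1,3,5,2,5,3,1$&$4,3,2,24,2,3,4$&$13824$\\ \hline
\end{tabular}
\caption{The spaces $M(\alpha,\beta)$ of finite growth.}\label{TM}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{lllll}
\hline
$(\alpha,\beta)$&condition&degrees&heights&dimension\\ \hline
$(q,-1)$&$q\ne1$&$1,1$&$o(q),2$&$2\,o(q)$\\
$(q,-q^{-1})$&$q^2\ne1$&$1,2,1$&$o(q),2,o(-q)$&$2\,o(q)o(-q)$\\
$(\zeta,\zeta^2)$&$\zeta\in\GG_3$&$1,2,1$&$3,2,3$&$18$\\
$(\zeta,\zeta)$&$\zeta\in\GG_3$&$1,2,1$&$3,6,3$&$54$\\
$(\zeta,\zeta)$&$\zeta\in\GG_6$&$1,3,2,3,1$&$6,2,6,2,6$&$864$\\
$(\zeta^2,\zeta)$&$\zeta\in\GG_8$&$1,3,2,3,1$&$4,8,4,2,8$&$2048$\\
$(\zeta^2,\zeta)$&$\zeta\in\GG_{10}$&$1,3,2,5,3,4,1$&$5,2,10,2,5,2,10$&$20000$\\
$(\zeta^4,\zeta^3)$&$\zeta\in\GG_{12}$&$1,2,3,1$&$3,3,2,4$&$72$\\
$(\zeta^4,\zeta)$&$\zeta\in\GG_{12}$&$1,2,3,1$&$3,3,2,12$&$216$\\
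$(\zeta,\zeta^5)$&$\zeta\in\GG_{14}$&$1,3,2,7,5,8,3,7,4,5,1$&$14,2,14,\dots,2,14$&$2^{11}7^6$\\
$(\zeta^5,\zeta^3)$&$\zeta\in\GG_{15}$&$1,2,5,8,3,4,1$&$3,30,3,2,5,30,5$&$405000$\\
$(\zeta^6,\zeta)$&$\zeta\in\GG_{18}$&$1,2,3,4,1$&$3,18,3,2,18$&$5832$\\
$(\zeta,\zeta^8)$&$\zeta\in\GG_{20}$&$1,3,2,5,3,4,1$&$20,2,5,2,20,2,5$&$80000$\\
$(\zeta^8,\zeta)$&$\zeta\in\GG_{24}$&$1,2,5,3,4,5,1$&$3,4,24,4,3,2,24$&$165888$\\ \hline
\end{tabular}
\caption{The spaces $S(\alpha,\beta)$ of finite growth, up to
$\alpha\leftrightarrow\beta$.}\label{TS}
\end{table}

\pf By Lemma~\ref{split}, $\cB(V)$ has polynomial growth if and only if
$\cB(W)$ has. In that case Theorem~\ref{t0} expresses $H_V$ as a product over
the roots $\gamma\ne e_1$. The degree is the coefficient of $e_2$ in $\gamma$,
and the height is $o(q_\gamma)$.

It remains to read off Table~1 of \cite{H09}. For $M(\alpha,\beta)$ we take the
connected diagrams with a vertex whose label is inverse to the edge label $m$.
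For $S(\alpha,\beta)$ we take those with a vertex labelled $-1$. The other
vertex gives $\alpha$, and $\beta=-\alpha m$. Exchanging $x$ and $y$ and
replacing $c$ by $PcP$ shows that $S(\alpha,\beta)\sim S(\beta,\alpha)$.

The roots are computed by the reflections of \cite{H06}. One starts from
$\gamma_0=-e_1$, $\gamma_1=e_2$ and puts
$\gamma_{i+1}=m_i\gamma_i-\gamma_{i-1}$ until $e_1$ is reached. Here $m_i$ is
the least $j\ge0$ such that $j+1=o(q_{\gamma_i})$ or
$q_{\gamma_i}^{\,j}=\chi(\gamma_i,\gamma_{i-1})\chi(\gamma_{i-1},\gamma_i)$.
For instance, $S(\zeta^4,\zeta)$ with $\zeta\in\GG_{12}$ has $m_i=2,2,1,3$. Its
roots are $e_2$, $e_1+2e_2$, $2e_1+3e_2$, $e_1+e_2$, with labels
$\zeta^4,\zeta^4,-1,\zeta$. The same recursion gives the other rows. \eop

\section{The case $R_{1,1}$}

Define operators on $V$ by $Ex=y$, $Ey=0$, $Fy=x$, $Fx=0$, $Zx=x$, $Zy=-y$. The
Jordan--Wigner operators
\[
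E_i=Z^{\otimes(i-1)}\otimes E\otimes1^{\otimes(n-i)},\qquad
F_i=Z^{\otimes(i-1)}\otimes F\otimes1^{\otimes(n-i)}
\]
satisfy $\{E_i,F_j\}=\delta_{ij}$ and $\{E_i,E_j\}=\{F_i,F_j\}=0$. They span a
nondegenerate quadratic space $\cE_n$ whose Clifford algebra is
$\mathrm{End}(V^{\otimes n})$. For $a\in\cE_2$ we denote by $a_i\in\cE_n$ the
element obtained by replacing the indices $1,2$ by $i,i+1$.

\begin{lem}\label{cliff}
Let $\alpha,\beta\ne0$, and let $c=\alpha+ab$ be a braiding with $a,b\in\cE_2$.
Assume that the components of $a$ and $b$ in $\CC E_1\oplus\CC F_1$ are
linearly independent, and that for all $i,j$
\begin{equation}\label{gram}
\{a_i,a_j\}=\{b_i,b_j\}=0,\qquad\{a_i,b_i\}=\beta-\alpha,\qquad
\{a_i,b_{i+1}\}\{a_{i+1},b_i\}=-\alpha\beta .
\end{equation}
Then its braid group representations are isomorphic to those of
$S(\alpha,\beta)$ with $u=\alpha$.
\end{lem}

\pf One has $c_i=\alpha+a_ib_i$. Replacing $a_i,b_i$ by
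$\lambda^ia_i,\lambda^{-i}b_i$ does not change $c_i$, and for a suitable
$\lambda$ it gives $\{a_i,b_{i+1}\}=-\beta$ and $\{a_{i+1},b_i\}=\alpha$. The
Gram matrix of the $2n-2$ vectors $a_i,b_i$ then depends only on $\alpha$ and
$\beta$. It may be singular, but the vectors are linearly independent: in a
linear relation, the components of index $1,2,\dots$ show in turn that all
coefficients vanish.

Given two such braidings, Witt's extension theorem therefore provides an
isometry of $\cE_n$ carrying one family of vectors to the other. It induces an
automorphism of $\mathrm{End}(V^{\otimes n})$, which is inner. Finally,
$S(\alpha,\beta)$ with $u=\alpha$ is of this form, with $a=E_1-E_2$ and
$b=\beta F_1+\alpha F_2$. \eop

The braiding of $R_{1,1}$ is diagonal if $s=0$. Otherwise we have the following
result, which holds at roots of unity as well.

\begin{thm}\label{t2}
For $R_{1,1}$ with $s\ne0$, one has $V\sim S(\alpha,\beta)$, where
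$\alpha=k(s+r)$ and $\beta=k(s-r)$.
\end{thm}

\pf Put $\kappa=s/(r+1)$, so that $\kappa^2=(r-1)/(r+1)\ne1$, and let
\[
a=E_1-E_2-\kappa(F_1+F_2),\qquad
b=-\tfrac12k(r+1)\big(F_1-F_2-\kappa(E_1+E_2)\big).
\]
Then
\begin{align*}
ab(xx)&=k(1-r)\,xx+ks\,yy, & ab(xy)&=kr\,(yx-xy),\\
ab(yy)&=ks\,xx-k(1+r)\,yy, & ab(yx)&=kr\,(xy-yx),
\end{align*}
so $c=\alpha+ab$. One finds $\{a_i,a_j\}=\{b_i,b_j\}=0$, $\{a_i,b_i\}=-2kr$ and
$\{a_i,b_{i+1}\}=\{a_{i+1},b_i\}=k$. This is (\ref{gram}), because
$\alpha\beta=-k^2$. The vectors $E_1-\kappa F_1$ and $F_1-\kappa E_1$ are
independent, so Lemma~\ref{cliff} applies. \eop

\section{The case $R_{1,2}$}

For $k=0$ this matrix is a case of $R_{2,2}$. Let $k\ne0$.

\begin{thm}\label{t3}
For $R_{1,2}$ with $\alpha\ne\beta$, one has $V\sim S(\alpha,\beta)$.
\end{thm}

\pf Let $\kappa=k/(\beta-\alpha)$, $a=E_1-E_2+\kappa(F_1+F_2)$ and
$b=\beta F_1+\alpha F_2$. Then $c=\alpha+ab$. The anticommutators do not depend
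on $\kappa$, and $E_1+\kappa F_1$, $\beta F_1$ are independent. Apply
Lemma~\ref{cliff}. \eop

If $\alpha=\beta$, we rescale $y$ so that $k=2\alpha$. We call the resulting
space $X(\alpha)$. Its braiding is
\begin{equation}\label{X}
c(xx)=\alpha\,xx,\quad c(xy)=\alpha\,yx,\quad c(yx)=\alpha(2yx-xy),\quad
c(yy)=\alpha(yy+2xx).
\end{equation}

We need two standard devices, used in a similar way in \cite{AAH1,ASa}. Call
the number of letters $y$ in a word its \emph{weight}. A word of length $n$ and
weight $j$ has bidegree $(n,j)$. The \emph{leading term} of an element of
$V^{\otimes n}$ is its component of highest weight.

\begin{lem}\label{deg}
Suppose that $c=c_0+c'$, where $c_0$ preserves the weight and $c'$ lowers it.
Let $V_0=(V,c_0)$, and let $I$ be the span of the leading terms of the elements
of the spaces $J_n(V)$. Then $I\subset J(V_0)$, and $\cG=T(V_0)/I$ is a bigraded
braided Hopf algebra with Hilbert series $H_V$. In particular
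$H_V\ge H_{V_0}$ coefficientwise.
\end{lem}

\pf The braiding, the product, the coproduct and the maps $\Omega_n$ of $T(V)$
respect the weight filtration. Their associated graded maps are those of
$T(V_0)$, and $\cG$ is the graded algebra associated with $\cB(V)$. \eop

\begin{lem}\label{prim}
Let $W$ be diagonal of dimension two, and let $Q$ be a $\ZZ^2$-graded braided
Hopf quotient of $T(W)$ that contains $W$. Let $W'\supset W$ be a
finite-dimensional graded space of primitive elements of $Q$. Then $W'$ is
diagonal, and the Hilbert series of $Q$ is at least that of $\cB(W')$, the
elements of $W'$ keeping their degrees.
\end{lem}

\pf In the graded Hopf algebra associated with the coradical filtration of $Q$,
the subalgebra generated by $W'$ is $\cB(W')$. \eop

Thus each new primitive element adds a vertex to the diagram of $W$. An
isolated vertex of degree $\gamma$ labelled $1$ contributes a factor
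$1/(1-t^\gamma)$ to the lower bound.

\begin{lem}\label{odd}
Let $V=X(\alpha)$, so that $V_0=S(\alpha,\alpha)$ with $u=\alpha$, and $W$ in
{\rm(\ref{W})} has $q_{11}=q_{12}=-1$, $q_{21}=1$, $q_{22}=\alpha$. Let $K$ be
the kernel of $\cG\to\cB(V_0)$.

{\rm(a)} $K$ vanishes in weights $0$ and $1$.

{\rm(b)} For $n>0$, the parts of even and of odd weight of $I_n$ have the same
dimension. The same holds for $\cG_n$.

{\rm(c)} $Q=\cG\#\cB(\CC x_1)$ is a braided Hopf quotient of $T(W)$. If $K$
vanishes in degrees less than $n$ and in bidegree $(n,j-1)$, then the elements
of $K$ of bidegree $(n,j)$ are primitive in $Q$, of degree $je_1+ne_2$.
\end{lem}

\pf (a) The braidings $c$ and $c_0$ agree on words of weight at most $1$.

(b) Since $c$ preserves the parity of the weight, $J_n(V)$ is graded by this
parity. Consider
\[
D=\sum_{i=1}^n(-1)^{i-1}(E_i+F_i),\qquad D^2=n .
\]
For $n=2$ it maps $xx,xy,yx,yy$ to $yx-xy$, $yy-xx$, $xx+yy$, $xy+yx$, and one
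checks from (\ref{X}) that it commutes with $c$. As $c$ also commutes with
$Z\otimes Z$, the operator $D$ commutes with all $c_i$ for every $n$. It is
therefore an automorphism of $J_n(V)$ that reverses parity. Passing to leading
terms preserves the dimension of each parity.

(c) The part of $D$ that raises the weight is the action of $x_1\in A$. Hence
$I$ is an $A$-submodule. For $w\in T(V_0)$ of degree $\gamma\in\ZZ^2$, the
coaction has the form
$\delta(w)=g_\gamma\otimes w+x_1g_{\gamma-e_1}\otimes w'$, where the weight of
$w'$ is one less than that of $w$. Then $c_0(w\otimes x)$ is a combination of
$x\otimes w$ and $y\otimes w'$ with nonzero coefficients. Since
$c_0(I\otimes V)\subset V\otimes I$, the ideal $I$ is also a subcomodule. So $Q$
is defined, and it is generated by $x_1$ and $x_2=x$. An element $w\in K$ as in
the statement is primitive in $\cG$, because $K$ is a coideal with nothing in
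lower degree. Moreover $w'=0$, so $w$ is primitive in $Q$. \eop

\begin{thm}\label{t4}
The Nichols algebra of $X(\alpha)$ has finite GK dimension if and only if
$\alpha=-1$ or $\alpha\in\GG_4$. Its Hilbert series is then, respectively,
\[
\frac{1+t}{1-t}\qquad\text{and}\qquad\frac{1+t^2}{(1-t)^2}.
\]
\end{thm}

\pf By Lemma~\ref{deg} and Table~\ref{TS}, only $\alpha$ of order $2,3,4,6$ has
to be considered.

\smallskip
\emph{Order $2$.} Here $J_2(V_0)$ has basis $x^2$, $xy-yx$, $y^2$. The first
two elements lie in $I$ by Lemma~\ref{odd}(a), so $H_V\le(1+t)/(1-t)$. The third
does not, by (b). By (c) it is primitive in $Q$, of degree $2e_1+2e_2$. This
gives an isolated vertex labelled $1$, and Lemma~\ref{prim} yields the opposite
inequality.

\smallskip
\emph{Order $3$.} Here $J_2(V_0)=0$. Let $w=xyy-yxy+yyx$. By (\ref{X}),
$c_1w=c_2w=\alpha(w+2x^3)$. With $f(t)=(1+t)(1+t+t^2)$ we get
\[
\Omega_3w=f(\alpha)\,w+2\alpha f'(\alpha)\,x^3=2\alpha f'(\alpha)\,x^3\ne0,
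\qquad\Omega_3x^3=0 .
\]
So $w\in J(V_0)$, while no element $w+\lambda x^3$ lies in $J(V)$. Thus $w$ is a
nonzero element of $K$, and by (a) and (c) it is primitive in $Q$. Its degree
$2e_1+3e_2$ gives a vertex labelled $1$, joined to $x_1$ by an edge labelled
$-1$. The GK dimension is infinite by Theorem~\ref{t0}(a).

\smallskip
\emph{Order $6$.} The roots of $W$ other than $e_1$ have bidegrees $(1,0)$,
$(1,1)$, $(2,1)$, $(3,1)$, $(3,2)$ and heights $6,6,6,2,2$. Comparing Hilbert
series with that of $T(V)$, we see that $J(V_0)$ begins in degree $4$, where it
has dimension three, with weights $1,2,3$. By (a) and (b), $I_4$ consists of the
weights $1$ and $2$. So $Q$ has a primitive element of degree $3e_1+4e_2$. The
new vertex is labelled $-\alpha^{16}=\alpha$. It is not joined to $x_1$, and it
is joined to $x_2$ by an edge labelled $-\alpha^8=\alpha^{-1}$. Since
$-1=\alpha^3$, the enlarged diagram is of Cartan type with the affine matrix
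\[
\mat{2&-1&0\\-3&2&-1\\0&-1&2}.
\]
The GK dimension is infinite by Theorem~\ref{t0}(b).

\smallskip
\emph{Order $4$.} Put $z=yx+\alpha xy$. The element
$zx-xz=yxx+(\alpha-1)xyx-\alpha xxy$ is killed by $1+c_2+c_2c_1$, hence by
$\Omega_3$. So it lies in $I$, and so does its image $\alpha(yz-zy)$ under
$x_1$. Also $x^4\in I$. Therefore $\cG$ is spanned by the monomials $x^iz^jy^l$
with $i\le3$, and
\[
H_V\le\frac{1-t^4}{(1-t)^2(1-t^2)}=\frac{1+t^2}{(1-t)^2}.
\]
In $\cB(V_0)$ the roots have bidegrees $(1,0),(2,1),(1,1)$ and heights $4,2,4$.
So $K$ vanishes in degrees less than $4$, and $K_4$ has at most one dimension in
each of the weights $2$ and $4$, and nothing else. In degree $4$, the even and
odd parts of $\cB(V_0)$ have dimensions $2$ and $4$. By (b), $\dim K_4=2$. By
(c), $Q$ has primitive elements of degrees $2e_1+4e_2$ and $4e_1+4e_2$. Both give
isolated vertices labelled $1$. Hence $H_V\ge H_{V_0}/(1-t^4)^2$, which equals
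the upper bound. \eop

\section{The cases $R_{2,3}$ and $R_{0,1}$}

Let $N_i$ be the operator $F$ acting on the $i$-th tensor factor, with no
signs. The $N_i$ commute, and
\[
R_{2,3}=k\exp(qN_1+pN_2+\nu N_1N_2),\qquad\nu=s-pq .
\]
Conjugation by $\exp(\lambda\sum_i iN_i)$ changes $(q,p)$ into
$(q+\lambda,p-\lambda)$ in every $c_i$. So we may assume $q=0$ and replace $p$ by
$\mu=p+q$. We call the resulting space $U(k;\mu,\nu)$. It is diagonal if
$\mu=\nu=0$, and it is a Jordan block in the sense of \cite{AAH1} if $\mu\ne0$
and $\nu=0$. Conjugation by $Z$ on the tensor factors of even index turns the
representations of $R_{0,1}$ into those of $U(k;0,-1)$.

\begin{thm}\label{t5}
Let $(\mu,\nu)\ne(0,0)$. The Nichols algebra of $U(k;\mu,\nu)$ has finite GK
dimension exactly in the following cases:
\[
\begin{array}{ll}
k=1,\ \text{or}\ k=-1\ \text{and}\ \mu\ne0:&H_V=1/(1-t)^2,\\[1mm]
k=-1\ \text{and}\ \mu=0:&H_V=(1+t)/(1-t),\\[1mm]
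k\in\GG_3\ \text{and}\ \mu=0:&H_V=(1+t^2+t^4)/(1-t)^2 .
\end{array}
\]
\end{thm}

\pf The argument is longer than the previous ones and is given in the Appendix.
\eop

\section{Conclusion}

We have now gone through all the rigid matrices of Hietarinta's list. The
results can be collected as follows.

\begin{thm}
The Nichols algebra of a rigid two-dimensional complex braided vector space has
finite GK dimension if and only if the reductions above lead to one of:

{\rm(i)} a diagonal braiding from Table~1 of \cite{H09};

{\rm(ii)} a space $M(\alpha,\beta)$ or $S(\alpha,\beta)$ from Tables~\ref{TM}
and~\ref{TS};

{\rm(iii)} $X(\alpha)$ with $\alpha\in\{-1,i,-i\}$;

{\rm(iv)} $U(k;\mu,\nu)$ with $(\mu,\nu)\ne(0,0)$ and either $k=\pm1$, or
$k\in\GG_3$ and $\mu=0$.

\noindent It is finite-dimensional if and only if one is in case {\rm(i)} or
{\rm(ii)} and all heights are finite.
\end{thm}

Quadratic relations occur exactly when $-1$ is an eigenvalue of $c$. Outside the
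diagonal case this means $\alpha=-1$, $\beta=-1$ or $k=\pm1$, and these are the
cases treated in \cite{AJG}. All the other entries have no quadratic relation.

The Nichols algebras of $X(\pm i)$ and of $U(k;0,\nu)$ with $k\in\GG_3$ appear to
be new. Each has GK dimension two, although its braiding is a deformation of one
with a finite-dimensional Nichols algebra, of dimension $32$ or $27$. The second
contrasts with the Jordan blocks, which have finite growth only for $k=\pm1$
\cite{AAH1}. The non-rigid matrices $R_{0,2}$ and $R_{0,3}$ do not come from
Yetter--Drinfeld modules, and we make no claim about them.

\appendix
\section*{Appendix: Proof of Theorem \ref{t5}}
\setcounter{lem}{0}
\renewcommand{\thelem}{A.\arabic{lem}}

We use Lemma~\ref{deg} with $c_0=kP$, and Lemma~\ref{prim} with $W=V_0$ and
$Q=\cG$. The diagram of $V_0$ has both vertices labelled $k$, and $m=k^2$. By
(\ref{sym}), the GK dimension is infinite unless $k=\pm1$ or $k\in\GG_3$.

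The operator $\bN=\sum_iN_i$ is a derivation of $T(V)$ that commutes with all
$c_i$, so it preserves $J(V)$. The next lemma rests on the fact that minimal
relations are fixed by the full twist; compare \cite{Fang}.

\begin{lem}\label{twist}
Suppose $k^{n(n-1)}=1$. Let $w\in J_n(V)$, and let $J'$ be the ideal generated
by the elements of $J(V)$ of degree less than $n$. Then $\bN w\in J'$ if
$\mu\ne0$, and $\bN^2w\in J'$ if $\mu=0$.
\end{lem}

\pf The element $w$ is primitive in the braided Hopf algebra $T(V)/J'$, so it is
fixed there by the square of the antipode. On $V^{\otimes n}$ the antipode is
$(-1)^nc_{w_0}$, where $w_0$ is the longest permutation. Since the $N_i$ commute,
its square is
\[
\prod_{i\ne j}R_{ij}=\exp\big((n-1)\mu\bN+\nu\bN^2\big).
\]
Subtracting $1$ gives $\bN$ (if $\mu\ne0$) or $\bN^2$ (if $\mu=0$) times an
invertible polynomial in $\bN$. \eop

$\clubsuit$ Let $k=1$. The operator $1+c$ is singular, because $1+c_0$ is. Hence
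$xy-yx\in I$, and $\cG=\CC[x,y]$.

\medskip

$\clubsuit$ Let $k=-1$. Then $\cB(V_0)$ is the exterior algebra, and $J_2(V_0)$
has basis $x^2$, $xy+yx$, $y^2$. Each of these elements that is nonzero in $\cG$
gives an isolated vertex labelled $1$.

If $\mu=0$, the first two lie in $I$, and the third does not by
Lemma~\ref{twist}. The two bounds then give $H_V=(1+t)/(1-t)$.

If $\mu\ne0$, Lemma~\ref{twist} gives $I_2=\CC x^2$. Hence
$H_V\ge(1+t)^2/(1-t^2)^2=1/(1-t)^2$. For $\nu=0$ we have the super Jordan plane
of \cite{AAH1}. In it $xyx\ne0$, and there is a cubic relation $w$ with leading
term $y^2x-xy^2$. The element $\Omega_3(xyx)$ does not depend on $\nu$. It has no
component of weight $1$, because $\cB(V_0)$ vanishes in degree $3$, so it is a
nonzero multiple of $x^3$. The terms of $\Omega_3$ that contain $\nu$ lower the
weight by at least $2$, so $\Omega_3w\in\CC x^3$ for every $\nu$. Thus some
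$w-\lambda\,xyx$ lies in $J(V)$, and $y^2$ is central in $\cG$. Modulo $y^2$, the
algebra $\cG$ is spanned by the alternating words. Therefore
\[
H_V\le\frac{1+t}{1-t}\cdot\frac1{1-t^2}=\frac1{(1-t)^2}.
\]

$\clubsuit$ From now on $k\in\GG_3$. Then $V_0$ is of Cartan type $A_2$, and
\[
H_{V_0}=(1+t+t^2)^2(1+t^2+t^4).
\]
Let $\sigma_j$ be the sum of all words of bidegree $(3,j)$, and let $z=xy-kyx$.
The ideal $J(V_0)$ is generated by the quantum Serre relations
$\sigma_1,\sigma_2$ and by the cubes $\sigma_0=x^3$, $\sigma_3=y^3$ and $z^3$
\cite{AS}. The $\sigma_j$ are primitive in $T(V_0)$. Since $k^3=1$, they braid
with every element by the ordinary flip. Their ordinary commutators with $x$ and
$y$ are therefore primitive too.

Suppose $\mu\ne0$. By Lemma~\ref{twist}, the leading term of an element of
$J_3(V)$ is killed by $\bN$. Hence $J_3(V)=\CC x^3$. We claim that
$f=xy^3-y^3x$ is nonzero in $\cG$. Otherwise $f$ is the leading term of an
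element of $J_4(V)$, and Lemma~\ref{twist} shows that $\bN f$ lies in the ideal
$(x^3)$. But $\bN f=x\sigma_2-\sigma_2x$ contains the word $xxyy$. This proves the
claim.

The primitive elements $x,y,f$ of $\cG$ form a triangle with all vertices
labelled $k$ and all edges labelled $k^{-1}$. It is of Cartan type $A_2^{(1)}$,
so the GK dimension is infinite by Theorem~\ref{t0}(b).

\medskip

$\clubsuit$ It remains to treat $k\in\GG_3$ and $\mu=0$. Now $c$ preserves the
parity of the weight and agrees with $c_0$ in weights $0$ and $1$. So the words
of weight at most $1$ span the same coalgebra in $\cB(V)$, in $\cG$ and in
$\cB(V_0)$. In particular $\sigma_0,\sigma_1\in I$. By Lemma~\ref{twist},
$\sigma_2$ and $\sigma_3$ are nonzero in $\cG$. They give isolated vertices
labelled $1$, so
\begin{equation}\label{low}
H_V\ge\frac{H_{V_0}}{(1-t^3)^2}=\frac{1+t^2+t^4}{(1-t)^2}.
\end{equation}

\begin{lem}\label{noprim}
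$\cG$ has no nonzero primitive element of bidegree $(n,j)$ with $n\ge4$ and
$j\in\{2,3\}$.
\end{lem}

\pf Lift such an element to $w\in\cB(V)$, a combination of words of bidegree
$(n,j)$. Then $dw=\Delta w-w\otimes1-1\otimes w$ has filtration degree less than
$j$ and the parity of $j$. So it has weight $j-2\le1$, and may be regarded as an
element of $\cB(V_0)\otimes\cB(V_0)$. By coassociativity it is a $2$-cocycle of
bidegree $(n,j-2)$ in the cobar complex of $\cB(V_0)$.

The second cohomology of this complex is dual to $\mathrm{Tor}_2(\CC,\CC)$ of the
graded dual algebra, which is again $\cB(V_0)$. It is therefore supported in the
bidegrees of the defining relations, namely $(3,0),\dots,(3,3)$ and $(6,3)$.
Hence $dw=dw'$ for some $w'$ of weight $j-2$. Then $w-w'$ is primitive of degree
$n>1$ in $\cB(V)$, so $w=w'$. The original element of $\cG$ is thus zero. \eop

By Lemma~\ref{noprim}, the commutators $[x,\sigma_2]$, $[y,\sigma_2]$ and
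$[x,\sigma_3]$ vanish in $\cG$. So $\sigma_2$ and $\sigma_3$ are central, and
\begin{equation}\label{up}
H_V\le H_{\bar\cG}/(1-t^3)^2,\qquad\text{where}\quad
\bar\cG=\cG/(\sigma_2,\sigma_3).
\end{equation}

$\clubsuit$ The kernel of $\bar\cG\to\cB(V_0)$ is generated by $z^3$. By
(\ref{low}) and (\ref{up}), it is enough to show that $z^3=0$ in $\bar\cG$.

Let $\pi:\cG\to\cB(V_0)$ be the projection, and put
\[
C=\{w\in\cG:\ (\mathrm{id}\otimes\pi)\Delta w=w\otimes1\}.
\]
As for any surjection of connected graded braided Hopf algebras \cite{HS}, one
has $\Delta C\subset\cG\otimes C$, $\ker\pi=C^+\cG$ and $H_V=H_CH_{V_0}$. The
bounds (\ref{low}) and (\ref{up}) agree in degrees less than $6$. In these degrees
$C$ is therefore spanned by $1,\sigma_2,\sigma_3$.

Let $w\in C$ have bidegree $(6,3)$. Then
\[
\Delta w=w\otimes1+1\otimes w+v_1\otimes\sigma_2+v_0\otimes\sigma_3,
\]
with $v_j$ of bidegree $(3,j)$. Coassociativity shows that $v_0$ and $v_1$ are
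primitive. They have weight at most $1$, where $\cG$ coincides with $\cB(V_0)$,
so they vanish. Thus $w$ is primitive, and $w=0$ by Lemma~\ref{noprim}.

It follows that $\ker\pi$ coincides with $(\sigma_2,\sigma_3)$ in bidegree
$(6,3)$. This is the bidegree of $z^3$, so $z^3=0$ in $\bar\cG$. \eop

\begin{thebibliography}{99}\small

\bibitem{AA} N. Andruskiewitsch and I. Angiono, \emph{On Nichols algebras over
basic Hopf algebras}, Math. Z. 296 (2020).

\bibitem{AAH1} N. Andruskiewitsch, I. Angiono and I. Heckenberger, \emph{On
finite GK-dimensional Nichols algebras over abelian groups}, Mem. Amer. Math.
Soc. 271 (2021).

\bibitem{AAH2} N. Andruskiewitsch, I. Angiono and I. Heckenberger, \emph{On
finite GK-dimensional Nichols algebras of diagonal type}, Contemp. Math. 728
(2019).

\bibitem{AJG} N. Andruskiewitsch and J. M. Jury Giraldi, \emph{Nichols algebras
that are quantum planes}, Linear Multilinear Algebra 66 (2018).

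\bibitem{ASa} N. Andruskiewitsch and G. Sanmarco, \emph{Finite GK-dimensional
pre-Nichols algebras of quantum linear spaces and of Cartan type}, Trans. Amer.
Math. Soc. Ser. B 8 (2021).

\bibitem{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Pointed Hopf
algebras}, in: New directions in Hopf algebras, MSRI Publ. 43 (2002).

\bibitem{BGJM} D. Bagio, G. A. Garc\'{\i}a, J. M. Jury Giraldi and O. M\'arquez,
\emph{Finite-dimensional Nichols algebras over dual Radford algebras}, J. Algebra
Appl. 20 (2021).

\bibitem{Fang} X. Fang, \emph{On defining ideals and differential algebras of
Nichols algebras}, J. Algebra 346 (2011).

\bibitem{FHR} L. Frappat, V. Hussin and G. Rideau, \emph{Classification of the
quantum deformations of the superalgebra $gl(1|1)$}, arXiv:q-alg/9705024.

\bibitem{H06} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of
diagonal type}, Invent. Math. 164 (2006).

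\bibitem{H09} I. Heckenberger, \emph{Classification of arithmetic root systems},
Adv. Math. 220 (2009).

\bibitem{HS13} I. Heckenberger and H.-J. Schneider, \emph{Yetter--Drinfeld modules
over bosonizations of dually paired Hopf algebras}, Adv. Math. 244 (2013).

\bibitem{HS} I. Heckenberger and H.-J. Schneider, \emph{Hopf algebras and root
systems}, Math. Surveys Monogr. 247, Amer. Math. Soc. (2020).

\bibitem{Hie} J. Hietarinta, \emph{All solutions to the constant quantum
Yang--Baxter equation in two dimensions}, Phys. Lett. A 165 (1992);
\emph{Solving the two-dimensional constant quantum Yang--Baxter equation},
J. Math. Phys. 34 (1993).

\bibitem{HX} N. Hu and R. Xiong, \emph{Some Hopf algebras of dimension 72 without
the Chevalley property}, preprint (2016).

\bibitem{Kh} V. K. Kharchenko, \emph{A quantum analogue of the
Poincar\'e--Birkhoff--Witt theorem}, Algebra and Logic 38 (1999).

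\bibitem{Shi} Y. Shi, \emph{Finite-dimensional Nichols algebras over the Suzuki
algebras I}, preprint (2020).

\bibitem{Ta} M. Takeuchi, \emph{Survey of braided Hopf algebras}, Contemp. Math.
267 (2000).

\bibitem{Uf} S. Ufer, \emph{Nichols algebras of $U_q(\mathfrak g)$-modules},
preprint (2004).

\end{thebibliography}

\end{document}
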